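\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
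\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Inducing t-structures along functors of defect one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov, Liu, and Perry showed that a noetherian t-structure induces a t-structure on any semiorthogonal component whose right projection functor has right t-amplitude at most one. We replace this hypothesis by a weaker nilpotence condition, which allows arbitrarily large amplitude and functors that are not fully faithful. We determine exactly which amplitudes guarantee an induced t-structure, and we extend their theorem to Verdier quotients by subcategories that need not be admissible. As an application, we show that the standard t-structure induces a bounded t-structure on every semiorthogonal component of a rational surface with a smooth anticanonical curve and no $(-2)$-curves.
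\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived category of a variety is built from the abelian category of coherent sheaves, but its semiorthogonal components come with no such description. Kuznetsov, Liu, and Perry raised the following problem.

\begin{question}[{\cite[Question~1.1]{KLP}}]
\label{question}
Let $X$ be a smooth proper variety. Is there a bounded t-structure on each semiorthogonal component of $\Db(X)$?
\end{question}

They also gave a general criterion for a t-structure to pass to a component. It applies to most known phantom categories (see \cite{KLP, MXY}) and to the complement of any exceptional sheaf. Residual categories of Fano varieties have been treated by other methods, in low dimension in \cite{BLMS} and recently for hypersurfaces in \cite{Wu, ALT}.

In this paper we strengthen the criterion of \cite{KLP} and locate its limits. We also answer Question~\ref{question} for a class of surfaces of unbounded Picard rank, with no hypothesis on the component.

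\subsection{Induced t-structures}

Let $\gamma \colon \cC \to \cD$ be a triangulated functor and let $\tau = (\cD^{\le 0}, \cD^{\ge 0})$ be a t-structure on $\cD$. Put
\begin{equation}
\label{eq:U}
\cU \coloneqq \{\, C \in \cC \mid \gamma(C) \in \cD^{\le 0} \,\}.
\end{equation}
Extending the terminology of \cite{KLP}, we say that $\tau$ \textsf{connectively induces a t-structure} on $\cC$ if $\cU$ is the connective part of a t-structure. Coconnectively induced t-structures are defined dually. The main theorem of \cite{KLP} reads as follows.

\begin{theorem}[{\cite[Theorem~1.3]{KLP}}]
\label{thm:KLP}
Let $\tau$ be a t-structure on $\cD = \langle \cB, \cC \rangle$. A noetherian $\tau$ which restricts to $\cB$ connectively induces a t-structure on $\cC$. Dually, an artinian $\tau$ which restricts to $\cC$ coconnectively induces a t-structure on $\cB$. Boundedness is inherited in both cases.
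\end{theorem}

Write $\gamma^!$ for the right adjoint of the inclusion $\gamma$ of $\cC$. By \cite[Lemma~4.7]{KLP}, $\tau$ restricts to $\cB$ exactly when $\gamma\gamma^!$ has right t-amplitude $\le 1$. Larger amplitudes are approached in \cite[\S5.4]{KLP} by repeated tilting, but noetherianity may be lost after the first tilt. We measure something other than the amplitude.

\begin{definition}
\label{def:defect}
A morphism $f$ in $\cC$ is \textsf{negative} if $\gamma(f)$ factors through an object of $\cD^{\le -1}$. The functor $\gamma$ has \textsf{defect $\le 1$} with respect to $\tau$ if there is an integer $n \ge 1$ such that every composition of $n$ negative morphisms factors through an object of $\cU$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $\gamma \colon \cC \to \cD$ be a triangulated functor with a right adjoint $\gamma^!$, where $\cC$ is idempotent complete. Let $\tau$ be a noetherian t-structure on $\cD$ with respect to which $\gamma$ has defect $\le 1$. Then $\tau$ connectively induces a t-structure on $\cC$. It is bounded if $\tau$ is bounded and $\gamma^!(\cD)$ thickly generates $\cC$.
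\end{theorem}

If $\cC$ is a right admissible subcategory and $\tau$ is bounded, then the generation hypothesis is automatic, and so is idempotent completeness \cite{LC}. Passing to opposite categories gives a coconnective version for artinian t-structures. The next result lists three ways to bound the defect.

\begin{theorem}
\label{thm:criteria}
The functor $\gamma \colon \cC \to \cD$ has defect $\le 1$ in each of the following cases.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item \label{it:retract}
There is a triangulated functor $G \colon \cD \to \cC$, not necessarily adjoint to $\gamma$, such that $\id_\cC$ is a direct summand of $G\gamma$ and $\gamma G$ has right t-amplitude $\le 1$.
\item \label{it:monad}
There is a left adjoint $\gamma^*$ such that $\gamma\gamma^*$ has right t-amplitude $\le 1$, and for some $n$ every object of $\cC$ is a direct summand of an iterated extension of $n$ objects of $\gamma^*(\cD)$.
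\item \label{it:enlarge}
There is a semiorthogonal decomposition $\cD = \langle \cB, \cC_0 \rangle$ such that $\tau$ restricts to $\cB$, and $\gamma$ is the inclusion of $\cC = \langle \cB', \cC_0 \rangle$, where $\cB' \subset \cB$ is a right admissible subcategory whose inclusion has defect $\le 1$.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem~\ref{thm:KLP} is case~\ref{it:retract} with $G = \gamma^!$, and there one can take $n = 1$ in Definition~\ref{def:defect}. In general, defect $\le 1$ implies no bound on either side of the amplitude of $\gamma\gamma^!$ (Example~\ref{ex:wide}). Case~\ref{it:monad} should be compared with Polishchuk's theorem \cite[\S2.1]{Pol}, which needs no chain condition but requires $\gamma\gamma^*$ to be right t-exact. A related lifting of t-structures, for monads that move the phases of a stability condition by a small amount, appears in \cite{Li}.

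For admissible subcategories we can say exactly what the amplitude alone guarantees.

\begin{theorem}
\label{thm:range}
For integers $a, b \ge 0$ the following are equivalent.
\begin{enumerate}[label={\textup{(\roman*)}}]
\item Whenever $\tau$ is a noetherian t-structure on $\cD$, and $\cC \subset \cD$ is an idempotent complete admissible subcategory such that $\gamma\gamma^!$ has t-amplitude in $[-a,b]$, the t-structure $\tau$ connectively induces a t-structure on $\cC$.
\item $\min(a,b) \le 1$.
\end{enumerate}
\end{theorem}

The case $b \le 1$ is Theorem~\ref{thm:KLP}. The case $a \le 1$ is not stated in \cite{KLP}, although it can also be extracted from \cite[Corollary~5.6 and Lemma~4.7]{KLP}.

Our second extension of Theorem~\ref{thm:KLP} keeps the assumption that $\tau$ restricts to $\cB$. It drops the semiorthogonal decomposition, and it allows either chain condition for either conclusion.

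\begin{theorem}
\label{thm:quotient}
Let $\tau$ be a t-structure on $\cD$ which is noetherian or artinian, and which restricts to a triangulated subcategory $\cB$. Then the Verdier quotient $\cD/\cB$ carries t-structures $\tau^-$ and $\tau^+$, both bounded if $\tau$ is bounded, with the following properties.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item If $\cD = \langle \cB, \cC \rangle$, then $\tau^-$ is connectively induced by $\tau$ on $\cC \simeq \cD/\cB$.
\item If $\cD = \langle \cC, \cB \rangle$, then $\tau^+$ is coconnectively induced by $\tau$ on $\cC \simeq \cD/\cB$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:KLP} in full. The chain condition cannot be omitted from Theorem~\ref{thm:KLP}, \ref{thm:main}, or~\ref{thm:quotient} (Remark~\ref{rem:chain}).

The proof of Theorem~\ref{thm:main} uses no tilting. We alternate truncation in $\cD$ with the functor $\gamma^!$, in the spirit of the iterated truncations of \cite{Bon, BPP}, and we apply noetherianity at each step. All of the resulting ascending chains lie in the original heart, so no intermediate t-structure has to be noetherian, or even to exist. The defect condition ends the process after $n$ steps.

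\subsection{Applications}

\subsubsection*{Anticanonical surfaces}

\begin{theorem}
\label{thm:surfaces}
Let $X$ be a smooth complex projective rational surface which contains a smooth anticanonical curve and no $(-2)$-curves. Then the standard t-structure connectively induces a bounded t-structure on every semiorthogonal component of $\Db(X)$.
\end{theorem}

This covers all del Pezzo surfaces, rational elliptic surfaces with a section and irreducible fibers, and the blowup of $\bP^2$ in any number of very general points of a smooth cubic. The conclusion fails on a weak del Pezzo surface of degree $6$ (Example~\ref{ex:weak}). The main point of the proof is that $a \le 1$ holds for every component. To show this we follow Pirozhkov's method \cite{Pir} of restricting projections of skyscraper sheaves to an anticanonical curve. He used it to classify the components of $\Db(\bP^2)$ and to exclude phantoms on del Pezzo surfaces; see also \cite{BK}.

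\subsubsection*{Exceptional sequences}
For bounded $\tau$, the case $l = 0$ of the next result is \cite[Theorem~1.7]{KLP}. The objects $F_j$ may have nonzero morphisms between them.

\begin{theorem}
\label{thm:exceptional}
Let $\tau$ be a noetherian bounded t-structure on a $\kk$-linear triangulated category
\[
\cD = \langle E_1, \dots, E_m, \cC, F_1, \dots, F_l \rangle,
\]
where $\cC$ is right admissible and the $E_i$ and $F_j$ are exceptional objects of $\cD^\heartsuit$. Assume that
\[
\Hom(E_i,E_j) = 0 \quad \text{and} \quad \Ext^2(F_i,F_j) = 0 \quad \text{for all } i < j,
\]
and that $\Ext^p(F_j,A) = 0$ for all $j$, all $p \ge 3$, and all $A \in \cD^\heartsuit$. Then $\tau$ connectively induces a bounded t-structure on $\cC$.
\end{theorem}

The last assumption is automatic for sheaves on a smooth projective surface. On any such surface the theorem therefore applies to the complement of a strong exceptional sequence of sheaves.

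\subsubsection*{Other categories}
We also obtain bounded t-structures on $\Dperf(A)$ for every smooth proper DG algebra $A$ with cohomology in degrees $\le 1$, and on the quotient of $\Db(X)$ by any $\Hom$-orthogonal family of simple sheaves. See \S\ref{ss:other}.

\subsection{Further directions}
The defect condition is sufficient but not necessary (Remark~\ref{rem:blowup}), and we do not have a useful criterion that is both. Our results also do not decide Question~\ref{question} for the Gorchinskiy--Orlov phantoms left open in \cite{KLP}, for residual categories of arbitrary Fano varieties, or for anticanonical surfaces with $(-2)$-curves.

\subsection{Organization of the paper}
After the preliminaries in \S\ref{sec:prelim}, we prove Theorems~\ref{thm:main} and~\ref{thm:criteria} in \S\ref{sec:induced}, Theorem~\ref{thm:quotient} in \S\ref{sec:quotient}, and Theorem~\ref{thm:range} in \S\ref{sec:sharp}. The applications are in \S\ref{sec:applications}.

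\subsection{Conventions}
Categories are essentially small, subcategories are strictly full, and $\kk$ is a field. Functors between derived categories are derived; in particular, $D|_x$ is the derived fiber of $D$ at a point $x$. The \textsf{fiber} of a morphism $f$ is $\fib(f) = \cone(f)[-1]$. For a subcategory $\cU$, we write $\cU^\perp$ for the objects $V$ with $\Hom(U,V) = 0$ for all $U \in \cU$, and define ${}^\perp\cU$ symmetrically.

\section{Preliminaries}
\label{sec:prelim}

\subsection{t-structures}
We write $\cD^\heartsuit$ for the heart of $\tau$, and $\tau^{\le i}$, $\tau^{\ge i}$, $\cH^i$ for its truncation and cohomology functors. We call $\tau$ noetherian or artinian if its heart is so. It \textsf{restricts} to a triangulated subcategory if that subcategory is closed under truncation. An endofunctor $\Phi$ has \textsf{right t-amplitude $\le b$} if $\Phi(\cD^{\le 0}) \subset \cD^{\le b}$, and \textsf{t-amplitude in $[-a,b]$} if in addition $\Phi(\cD^{\ge 0}) \subset \cD^{\ge -a}$.

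\begin{lemma}[{\cite[Lemma~4.7]{KLP}}]
\label{lem:restrict}
Let $\cD = \langle \cB, \cC \rangle$, with projection functors $\Psi$ onto $\cB$ and $\Phi$ onto $\cC$. Then the following are equivalent: $\tau$ restricts to $\cB$; $\Psi$ has right t-amplitude $\le 0$; $\Phi$ has right t-amplitude $\le 1$.
\end{lemma}

If $\cT \subset \cD^\heartsuit$ is the torsion part of a torsion pair, then $\{ D \in \cD^{\le 0} \mid \cH^0(D) \in \cT \}$ is the connective part of a t-structure \cite{HRS}. This \textsf{tilt} of $\tau$ is bounded if $\tau$ is. In a noetherian heart, every subcategory closed under quotients and extensions is the torsion part of a torsion pair.

\subsection{Reductions}
Let $\cU \subset \cC$ be an additive subcategory closed under $[1]$, extensions, and direct summands. It is the connective part of a t-structure if and only if every object of $\cC$ has a morphism to an object of $\cU^\perp$ with fiber in $\cU$.

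We call a morphism a \textsf{reduction} if its fiber lies in $\cU$. By the octahedral axiom, reductions are closed under composition. A morphism $g$ factors through an object of $\cU$ if and only if $pg = 0$ for some reduction $p$. In particular, if $p$ is a reduction and $pg$ factors through $\cU$, then so does $g$.

The next lemma is known. It goes back to Keller and Vossieck \cite{KV}; see \cite{Nee, SS} for the idempotent complete setting. We include the short proof.

\begin{lemma}
\label{lem:precover}
Assume that $\cC$ is idempotent complete, and that each $C \in \cC$ has a reduction $p \colon C \to C'$ with $pu = 0$ for all morphisms $u \colon U \to C$, $U \in \cU$. Then $\cU$ is the connective part of a t-structure.
\end{lemma}

\begin{proof}
Choose such reductions $p \colon C \to C'$ and $p' \colon C' \to C''$. Since $p$ vanishes on $\fib(p'p) \in \cU$, we have $p = rp'p$ for some $r \colon C'' \to C'$. The endomorphism $e = rp'$ of $C'$ satisfies $ep = p$ and annihilates all morphisms from $\cU$. As $(1-e)p = 0$, the morphism $1 - e$ factors through $\cone(p) \in \cU$. Hence $e(1-e) = 0$.

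Let $V$ be the image of the idempotent $e$. Then $V \in \cU^\perp$, and $p$ factors through the summand $V$ of $C'$. The fiber of $C \to V$ is a summand of $\fib(p)$, so it lies in $\cU$.
\end{proof}

\section{Induced t-structures}
\label{sec:induced}

Throughout this section, $\gamma \colon \cC \to \cD$ is a triangulated functor, $\tau$ is a t-structure on $\cD$, and $\cU$ is given by~\eqref{eq:U}.

\subsection{Negative morphisms}
A morphism $f \colon C' \to C$ is negative if and only if the composition $\gamma C' \to \gamma C \to \tau^{\ge 0}\gamma C$ vanishes. Negative morphisms form a two-sided ideal. They are also stable under pushout along reductions.

\begin{lemma}
\label{lem:pushout}
Let $f \colon C_1 \to C$ be negative and let $p_1 \colon C_1 \to C_1'$ be a reduction. Then there are a reduction $p \colon C \to C'$ and a negative morphism $f' \colon C_1' \to C'$ with $f'p_1 = pf$.
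\end{lemma}

\begin{proof}
Let $U = \fib(p_1)$, let $C'$ be the cone of $U \to C_1 \to C$, and let $f'$ be a morphism induced on cones. The composition $\gamma C_1' \to \gamma C' \to \tau^{\ge 0}\gamma C'$ vanishes on $\gamma C_1$, because $pf$ is negative. It therefore factors through $\gamma U[1] \in \cD^{\le -1}$, and so it is zero.
\end{proof}

Noetherianity enters through the following lemma.

\begin{lemma}
\label{lem:reduced}
Assume that $\tau$ is noetherian. Then each $C \in \cC$ has a reduction $C \to \bar C$ such that every morphism from an object of $\cU$ to $\bar C$ is negative.
\end{lemma}

\begin{proof}
Write $H = \cH^0 \circ \gamma$. The images of the maps $H(U) \to H(C)$, for morphisms $U \to C$ with $U \in \cU$, are closed under finite sums. By noetherianity there is a largest one, say $I$, given by $U_0 \to C$. Let $\bar C$ be the cone of this morphism. Then $H(\bar C) = H(C)/I$.

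Let $u \colon U \to \bar C$ with $U \in \cU$. The composition $C \to \bar C \to \cone(u)$ is a reduction, so the kernel of $H(C) \to H(\cone(u))$ is contained in $I$. Thus $H(\bar C) \to H(\cone(u))$ is injective, which means that $H(u) = 0$. Since $\gamma U \in \cD^{\le 0}$, we have $\Hom(\gamma U, \tau^{\ge 0}\gamma \bar C) = \Hom(H(U),H(\bar C))$. Hence $u$ is negative.
\end{proof}

\begin{proposition}
\label{prop:tower}
Assume that $\tau$ is noetherian and that $\gamma$ has a right adjoint $\gamma^!$. For each $C \in \cC$ and $m \ge 0$ there are a reduction $p \colon C \to C'$ and a composition of $m$ negative morphisms $g \colon N \to C'$ such that $pu$ factors through $g$ for every $u \colon U \to C$ with $U \in \cU$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $C$ at once. For $m = 0$ take $p = g = \id_C$.

Suppose the statement holds for $m$. Let $p_0 \colon C \to \bar C$ be given by Lemma~\ref{lem:reduced}, and form the distinguished triangle
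\[
C_1 \xrightarrow{\ f\ } \bar C \longrightarrow \gamma^!\tau^{\ge 0}\gamma \bar C,
\]
whose second arrow is adjoint to the truncation morphism. By adjunction, a morphism to $\bar C$ is negative exactly when it factors through $f$. In particular, $f$ is negative.

The induction hypothesis for $C_1$ gives a reduction $p_1 \colon C_1 \to C_1'$ and a composition of $m$ negative morphisms $g_1 \colon N \to C_1'$. Lemma~\ref{lem:pushout} gives a reduction $\bar p \colon \bar C \to C'$ and a negative morphism $f' \colon C_1' \to C'$ with $f'p_1 = \bar p f$. Put $p = \bar p p_0$ and $g = f'g_1$.

Let $u \colon U \to C$ with $U \in \cU$. Then $p_0u$ is negative, so $p_0u = fu_1$ for some $u_1 \colon U \to C_1$. By induction $p_1u_1 = g_1v$ for some $v$. Hence $pu = \bar p f u_1 = f'p_1u_1 = gv$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
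Let $C \in \cC$, and apply Proposition~\ref{prop:tower} with $m$ equal to the integer $n$ of Definition~\ref{def:defect}. The resulting morphism $g$ factors through $\cU$, so $p'g = 0$ for some reduction $p'$. Then $p'p$ is a reduction of $C$ which annihilates all morphisms from $\cU$. By Lemma~\ref{lem:precover}, $\cU$ is the connective part of a t-structure.

If $\tau$ is bounded, this t-structure is bounded above by definition. By adjunction $\gamma^!(\cD^{\ge 1}) \subset \cU^\perp$, so the objects of $\gamma^!(\cD)$ are bounded below. The bounded below objects form a thick subcategory, which proves the last assertion.
\end{proof}

\subsection{Bounding the defect}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:criteria}}]
\ref{it:retract}
Any morphism $f$ in $\cC$ factors through $G\gamma(f)$. If $\gamma(f)$ factors through $D \in \cD^{\le -1}$, then $G\gamma(f)$ factors through $G(D) \in \cU$. So we can take $n = 1$.

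\ref{it:monad}
Call $h$ a \textsf{ghost} if $\gamma(h) = 0$, or equivalently if $\Hom(\gamma^*D,h) = 0$ for all $D \in \cD$. We use the standard ghost lemma (see \cite{Rou}): by induction on $j$, a composition of $j$ ghosts annihilates every morphism from a summand of an iterated extension of $j$ objects of $\gamma^*(\cD)$. Hence any composition of $n$ ghosts is zero.

For $C \in \cC$, let $r_C$ be the morphism from $C$ to the cone of the adjunction morphism $\gamma^*\tau^{\le -1}\gamma C \to C$. It is a reduction by the amplitude assumption. The morphism $\tau^{\le -1}\gamma C \to \gamma C$ factors through $\gamma\gamma^*\tau^{\le -1}\gamma C$, so it is annihilated by $\gamma(r_C)$. Thus $r_Cf$ is a ghost for every negative morphism $f$ with target $C$.

Now let $f_j \colon C_j \to C_{j-1}$, $1 \le j \le n$, be negative. Starting from $p_n = \id$, we construct reductions $p_j \colon C_j \to \bar C_j$ and ghosts $h_j \colon \bar C_j \to \bar C_{j-1}$ with $h_jp_j = p_{j-1}f_j$. Given $p_j$, Lemma~\ref{lem:pushout} provides a reduction $p \colon C_{j-1} \to C'$ and a negative $f'$ with $f'p_j = pf_j$, and we set $p_{j-1} = r_{C'}p$ and $h_j = r_{C'}f'$. Then $p_0f_1 \cdots f_n = h_1 \cdots h_n = 0$, so $f_1 \cdots f_n$ factors through $\cU$.

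\ref{it:enlarge}
Let $\Psi$ and $\Phi$ be the projections of $\cD$ onto $\cB$ and $\cC_0$. By Lemma~\ref{lem:restrict}, $\Psi$ preserves $\cD^{\le -1}$ and $\Phi(\cD^{\le -1}) \subset \cU$. So $\Psi$ takes negative morphisms of $\cC$ to negative morphisms of $\cB'$. Let $n$ be as in Definition~\ref{def:defect} for $\cB'$. We show that $n+1$ works for $\cC$.

Let $g \colon C'' \to C'$ be a composition of $n$ negative morphisms, and let $f \colon C' \to C$ factor through $D \in \cD^{\le -1}$. Consider the reduction $p \colon C \to \bar C = \cone(\Phi D \to C)$. The morphism $D \to \bar C$ factors through $D \to \Psi D$, so $pf$ factors through $C' \to \Psi C'$. By naturality, $pfg$ factors through $\Psi(g)$, which factors through an object of $\cB' \cap \cD^{\le 0} \subset \cU$. Hence $fg$ factors through $\cU$.
\end{proof}

\begin{example}
\label{ex:wide}
Let $E \in \cD$ be any exceptional object. The inclusion of $\langle E \rangle$ has defect $\le 1$. Indeed, every morphism in $\langle E \rangle$ is a direct sum of a zero morphism and identities of shifts $E[j]$, and if such an identity is negative then $E[j] \in \cD^{\le -1}$. By Theorem~\ref{thm:criteria}\ref{it:enlarge}, a component covered by Theorem~\ref{thm:KLP} may therefore be enlarged by any exceptional object of $\cB$, however many cohomology objects it has.

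The amplitude in this situation can be arbitrarily large on both sides. Take the derived category of the Kronecker quiver, with simple modules $S_1, S_2$ such that $\Ext^1(S_1,S_2) = \kk^2$. For $w \ge 1$, let $\tau$ have heart generated by $S_1$ and $S_2[-w]$. The exceptional module $E$ of dimension vector $(2,3)$ has $\tau$-cohomology in degrees $0$ and $-w$. The right projection onto $\langle E \rangle$ sends $S_1$ to $E^{\oplus 2}$ and $S_2[-w]$ to $E[-w-1]$, so its t-amplitude is exactly $[-w,w+1]$.
\end{example}

\begin{remark}
\label{rem:blowup}
Let $f \colon X \to Y$ be the blowup of a point $y$ on a smooth threefold. The standard t-structure on $\Db(X)$ connectively induces the standard one along $f^*$, yet $f^*$ does not have defect $\le 1$. To see this, write $M = \mathrm{R}\underline{\Gamma}_y(\cO_Y)[2]$ as the colimit of objects $M_j[-1]$, where the $M_j \ne 0$ are an increasing sequence of sheaves of finite length. Then $f^*M$ is concentrated in degree $-1$, so along a subsequence the morphisms $M_j[-1] \to M_{j+1}[-1]$ are negative. Their compositions are nonzero, so they do not factor through $\Db(Y)^{\le 0}$.
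\end{remark}

\section{Quotient t-structures}
\label{sec:quotient}

In this section we prove Theorem~\ref{thm:quotient} and keep its assumptions. We construct $\tau^-$. The assumptions are invariant under passing to opposite categories, which then gives $\tau^+$.

\subsection{A torsion pair}
Put $\cA = \cD^\heartsuit$ and $\cW = \cA \cap \cB$. Since $\tau$ restricts to $\cB$, the subcategory $\cW \subset \cA$ is closed under kernels, cokernels, and extensions. The passage between such subcategories and torsion pairs is familiar in representation theory \cite{IT, MS}. With no projection functor available, we replace the torsion class of \cite{KLP} by
\[
\cT_0 \coloneqq \{\, A \in \cA \mid \im(f) \in \cW \text{ for all } f \colon A \to W \text{ with } W \in \cW \,\}.
\]

\begin{lemma}
\label{lem:T0}
The subcategory $\cT_0$ contains $\cW$, and it is closed under quotients, extensions, and kernels of morphisms to objects of $\cW$.
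\end{lemma}

\begin{proof}
The claims about $\cW$ and about quotients are clear. Suppose $A' \subset A$ and $A/A'$ lie in $\cT_0$, and let $f \colon A \to W$ with $W \in \cW$. Then $f(A') \in \cW$, and $f(A)/f(A')$ is the image of a morphism from $A/A'$ to $W/f(A') \in \cW$. So $f(A) \in \cW$.

Finally, let $K$ be the kernel of $A \to W$, with $A \in \cT_0$ and $W \in \cW$. We may assume that $A \to W$ is surjective. Given $g \colon K \to W'$ with $W' \in \cW$, the pushout $W''$ of $A$ along $g$ is an extension of $W$ by $W'$. So the image $I$ of $A \to W''$ lies in $\cW$, and hence so does $\im(g) = \ker(I \to W)$.
\end{proof}

\begin{lemma}
\label{lem:T}
There is a torsion pair in $\cA$ whose torsion part $\cT$ satisfies $\cA \cap {}^\perp\cW \subset \cT \subset \cT_0$, and such that each $A \in \cT_0$ has a subobject $A' \in \cT$ with $A/A' \in \cW$.
\end{lemma}

\begin{proof}
If $\cA$ is noetherian, take $\cT = \cT_0$. Otherwise $\cA$ is artinian, and we take $\cT = \cA \cap {}^\perp\cW$. Starting from any $A \in \cA$, pass repeatedly to the kernel of a nonzero morphism to an object of $\cW$. The process ends with a subobject $A' \in \cT$. The quotient $A/A'$ is an iterated extension of subobjects of objects of $\cW$, so it lies in $\cT^\perp$. Thus $\cT$ is the torsion part of a torsion pair. If $A \in \cT_0$, then all the kernels lie in $\cT_0$ by Lemma~\ref{lem:T0}, so all the successive quotients lie in $\cW$.
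\end{proof}

\subsection{Descent to the quotient}
Let $\cV = \{ D \in \cD^{\le 0} \mid \cH^0(D) \in \cT \}$ be the connective part of the corresponding tilt. A \textsf{$\cB$-isomorphism} is a morphism whose cone lies in $\cB$.

\begin{lemma}
\label{lem:roof}
Let $s \colon D \to U$ be a $\cB$-isomorphism with $U \in \cV$. Then there is a $\cB$-isomorphism $U' \to D$ with $U' \in \cV$.
\end{lemma}

\begin{proof}
Let $B = \cone(s)$. The morphism $U \to B$ lifts to $\tau^{\le 0}B$, and the image $I$ of $\cH^0(U) \to \cH^0(B)$ lies in $\cW$. So it lifts further to
\[
B' = \fib\big(\tau^{\le 0}B \to \cH^0(B)/I\big) \in \cB \cap \cD^{\le 0},
\]
and $U \to B'$ is surjective on $\cH^0$. Its fiber $U_1$ therefore lies in $\cD^{\le 0}$, and there is an exact sequence
\[
\cH^{-1}(B') \to \cH^0(U_1) \to \cH^0(U) \to I \to 0.
\]
Lemma~\ref{lem:T0} shows that $\cH^0(U_1) \in \cT_0$. Choose $A' \subset \cH^0(U_1)$ as in Lemma~\ref{lem:T}, and let $U'$ be the fiber of $U_1 \to \cH^0(U_1)/A'$. Then $U' \in \cV$, and $U' \to U$ is a $\cB$-isomorphism whose composition with $U \to B$ is zero. It lifts to $D$, and any lift is a $\cB$-isomorphism.
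\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:quotient}}]
Let $q \colon \cD \to \cD/\cB$ be the quotient functor. We claim that the essential images of $\cV$ and $\cV^\perp[1]$ form a t-structure $\tau^-$. Compatibility with shifts and the truncation triangles are inherited from the tilt, as is boundedness when it holds. It remains to check orthogonality. For $U \in \cV$ and $V \in \cV^\perp$, a morphism $qU \to qV$ is represented by a roof $U \leftarrow D \to V$. By Lemma~\ref{lem:roof} we may take $D \in \cV$, so the morphism is zero.

Now let $\cD = \langle \cB, \cC \rangle$. If $C \in \cC \cap \cD^{\le 0}$, then $\cH^0(C) \in {}^\perp\cW$, so $C \in \cV$. Conversely, let $U \in \cV$ and let $C \to U$ be its projection to $\cC$. Lemma~\ref{lem:roof} gives a $\cB$-isomorphism $U' \to C$ with $U' \in \cV$. It has a section because $\Hom(C,\cB) = 0$, so $C \in \cD^{\le 0}$. Thus $q(\cV)$ corresponds to $\cC \cap \cD^{\le 0}$.
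\end{proof}

\section{Counterexamples}
\label{sec:sharp}

Our examples rest on the known obstruction to perverse coherent t-structures whose perversity jumps by two in codimension one; compare the weak Cousin condition of \cite{AJS}. We work over the complex numbers and write $\kk = \mathbf{C}$.

\begin{lemma}
\label{lem:jump}
Fix $x \in \bP^1$. The subcategory
\[
\cU_x = \{\, D \in \Db(\bP^1)^{\le 0} \mid D|_x \in \Db(\kk)^{\le -2} \,\}
\]
is not the connective part of a t-structure.
\end{lemma}

\begin{proof}
Suppose it is, and let $T \in \cU_x$ be the truncation of $\cO[1]$. For $y \ne x$ we have $\cO_y \in \cU_x$, so $\Hom(\cO_y,T) \cong \Ext^1(\cO_y,\cO) \ne 0$. But $\cH^0(T)$ and $\cH^{-1}(T)$ vanish at $x$, so they have finite support. Hence $\Hom(\cO_y,T) = 0$ for general $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:range}}]
If $b \le 1$, apply Theorems~\ref{thm:main} and~\ref{thm:criteria}\ref{it:retract} with $G = \gamma^!$. If $a \le 1$, then the left adjoint $\gamma\gamma^*$ of $\gamma\gamma^!$ has right t-amplitude $\le 1$, and we take $G = \gamma^*$.

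For the converse it suffices to give a counterexample with $a = b = 2$. Let $\cD = \langle S, \Db(\bP^1) \rangle$ be the gluing \cite{KL} of an exceptional object $S$ to $\Db(\bP^1)$ defined by $\RHom(S,D) = D|_x[-3]$. For a sheaf $A$ we have $\Ext^{p}(S,A) = 0$ for $p \le 1$. So $\cD$ has a bounded t-structure $\tau$ in which truncation is performed separately in the two components \cite[Lemma~3.7]{KLP}. Its heart consists of the objects $S^{\oplus r} \oplus A$, and it is noetherian.

Let $\cC = S^\perp$. It is the image of the fully faithful mutation functor
\[
\gamma \colon \Db(\bP^1) \to \cD, \qquad \gamma(D) = \cone(D|_x[-3] \otimes S \to D),
\]
and it is admissible because $\Db(\bP^1)$ is saturated. The two components of $\gamma(D)$ are $D|_x[-2] \otimes S$ and $D$. Hence $\gamma$ has t-amplitude in $[0,2]$, and $\gamma^{-1}(\cD^{\le 0}) = \cU_x$. By Lemma~\ref{lem:jump}, $\tau$ does not connectively induce a t-structure on $\cC$.

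Finally, for a sheaf $A$ we have
\begin{align*}
\RHom(\gamma D, S) &\cong (D|_x)^\vee[2] \cong \RHom(D,\cO_x[2]), \\
\RHom(\gamma D, A) &\cong \fib\big(\RHom(D,A) \to \RHom(D|_x,A|_x)\big) \cong \RHom(D,A(-x)).
\end{align*}
So $\gamma^!S = \cO_x[2]$ and $\gamma^!A = A(-x)$. Thus $\gamma^!$ has t-amplitude in $[-2,0]$, and $\gamma\gamma^!$ has t-amplitude in $[-2,2]$.
\end{proof}

\begin{remark}
\label{rem:chain}
In this example, \cite[Proposition~5.5]{KLP} gives a tilt $\tau'$ of $\tau$ with connective part $\{ D \in \cD^{\le 0} \mid \gamma\gamma^!D \in \cD^{\le 1} \}$, for which $\gamma\gamma^!$ has right t-amplitude $\le 1$. So $\tau'$ is bounded and restricts to $\cC^\perp$. Its connective part still meets $\cC$ in $\cU_x$, so $\tau'$ does not connectively induce a t-structure on $\cC$.
\end{remark}

\begin{example}
\label{ex:weak}
Let $X$ be the blowup of $\bP^1 \times \bP^1$ in two points of the fiber over $x \in \bP^1$, with projection $f \colon X \to \bP^1$. This is a weak del Pezzo surface of degree $6$. The strict transform $\Gamma$ of the fiber is a $(-2)$-curve, so $S = \cO_\Gamma$ is spherical. Let $T_S$ be the associated twist \cite{ST}, and consider the admissible embedding $\gamma = T_S^2 \circ f^*$ of $\Db(\bP^1)$. Serre duality gives $\RHom(S,f^*D) \cong D|_x[-2]$, and $T_S(S) \cong S[-1]$. So there are distinguished triangles
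\[
f^*D \to T_Sf^*D \to D|_x \otimes S[-1], \qquad
T_Sf^*D \to \gamma D \to D|_x \otimes S[-2].
\]
Away from the fiber over $x$ we have $\gamma D \cong f^*D$. Near that fiber, if $m$ is the top degree of $D|_x$, then $m+2$ is the top degree of $\gamma D$. Hence $\gamma^{-1}(\Db(X)^{\le 0}) = \cU_x$, and the standard t-structure does not connectively induce a t-structure on this component.
\end{example}

\section{Applications}
\label{sec:applications}

\subsection{Anticanonical surfaces}

\begin{setup}
Let $X$ be as in Theorem~\ref{thm:surfaces}, and let $i \colon Y \to X$ be a smooth anticanonical curve. It is connected of genus one, since $\mathrm{H}^1(X,\omega_X) = 0$. Let $\cC \subset \Db(X)$ be a semiorthogonal component. It is admissible, so $\Db(X) = \langle \cC, \cB \rangle$ with $\cB = {}^\perp\cC$. Let $\gamma$ and $\beta$ be the inclusions. For a closed point $x \in X$, consider the decomposition triangle
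\begin{equation}
\label{eq:point}
B_x \to \cO_x \to C_x, \qquad B_x = \beta\beta^!\cO_x, \quad C_x = \gamma\gamma^*\cO_x.
\end{equation}
Put $e = 1$ if $\cC$ contains some $\cO_x$, and $e = 0$ otherwise.
\end{setup}

We will show that $B_x \in \Db(X)^{\le e}$ for all $x$. The first step uses Addington's theorem on restrictions of spherical functors \cite{Add}, in the form used in \cite{Pir}: there are an autoequivalence $T$ of $\Db(Y)$ and distinguished triangles
\begin{equation}
\label{eq:twist}
i^*\beta\beta^!i_*F \to F \to T(F), \qquad F \in \Db(Y).
\end{equation}

\begin{lemma}
\label{lem:onY}
For all $y \in Y$ we have $i^*B_y \in \Db(Y)^{\le e}$.
\end{lemma}

\begin{proof}
The object $T(\cO_y)$ has only scalar endomorphisms. So $T(\cO_y) = V_y[-m]$, where $V_y$ is a vector bundle or the skyscraper sheaf of a point. The integer $m$ is independent of $y$. Indeed, $T(\cO_Y)$ is a shifted sheaf and $\Hom(T\cO_Y,T\cO_y) \ne 0$, which leaves two consecutive values for $m$; and the numerical class of $T(\cO_y)$, which is constant, determines the parity.

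If $m < 0$, then~\eqref{eq:twist} gives $i^*B_y \in \Db(Y)^{\le 0}$. Assume $m \ge 0$. We show that $m = 0$ and $e = 1$, and then~\eqref{eq:twist} again gives the claim.

Since $\Pic(X)$ is countable, we can choose $y \in Y$ such that no $\cO_Y(ky)$ with $k > 0$ is restricted from $X$. Then
\begin{equation}
\label{eq:general}
\text{no curve in $X$ meets $Y$ exactly in the set $\{y\}$.}
\end{equation}
Suppose first that the morphism $\cO_y \to V_y[-m]$ in~\eqref{eq:twist} is nonzero. Then $m = 0$ and it is an isomorphism, so $i^*B_y = 0$. Therefore $\Hom(B_y,B_y) = \Hom(B_y,\cO_y) = 0$, which gives $\cO_y \in \cC$ and $e = 1$.

It remains to rule out that this morphism is zero. In that case
\begin{equation}
\label{eq:split}
i^*B_y \cong \cO_y \oplus V_y[-m-1].
\end{equation}

Suppose $V_y \cong \cO_y$. The support of $B_y$ meets $Y$ in $\{y\}$, so by~\eqref{eq:general} it has $y$ as an isolated point. Thus $\cB$ contains a nonzero object $B$ supported at $y$. We have $\RHom(B,C) \ne 0$ for every $C \in \Db(X)$ whose support contains $y$, so all objects of $\cC$ vanish near $y$. Hence $\cO_y \in \cB$ and $B_y = \cO_y$. But then $\cH^{-1}(i^*B_y) \ne 0$, contradicting~\eqref{eq:split}.

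Suppose $V_y \not\cong \cO_y$. Then $V_y$ is locally free, possibly zero, near $y$. By~\eqref{eq:split}, a minimal free resolution of $B_y$ over $R = \cO_{X,y}$ begins
\[
0 \to R \xrightarrow{\ g\ } R \xrightarrow{\ d\ } \cdots,
\]
with the displayed copies of $R$ in degrees $-1$ and $0$, and with $g$ in the maximal ideal. We have $g \ne 0$ because $\cH^{-1}(i^*B_y) = 0$. So $dg = 0$ forces $d = 0$, and the stalk of $\cH^0(B_y)$ at $y$ is $R/(g)$. Thus the support of $\cH^0(B_y)$ contains a curve through $y$. On the other hand, the underived restriction of $\cH^0(B_y)$ to the divisor $Y$ embeds in $\cH^0(i^*B_y) = \cO_y$. So this curve meets $Y$ only at $y$, contradicting~\eqref{eq:general}.
\end{proof}

The next step is a rigidity argument of the kind used in \cite{KO, Pir}. It is the only place where we need the absence of $(-2)$-curves.

\begin{lemma}
\label{lem:rigid}
Let $x \in X$ and $m \ge 1$. If the support of $\cH^m(B_x)$ is disjoint from $Y$, then $\cH^m(B_x) = 0$.
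\end{lemma}

\begin{proof}
Put $H = \cH^m(B_x)$ and $H' = \cH^{m-1}(C_x)$. By~\eqref{eq:point} there is a surjection $H' \to H$ whose kernel has finite length. Consider the spectral sequence
\[
\mathrm{E}_2^{p,q} = \bigoplus_j \Ext^p\big(\cH^j(B_x),\cH^{j+q}(C_x)\big) \Longrightarrow \Ext^{p+q}(B_x,C_x) = 0.
\]
It is concentrated in $0 \le p \le 2$, so no differential meets the column $p = 1$. Hence $\Ext^1(H,H') = 0$.

Suppose $H \ne 0$. Since $\omega_X$ is trivial away from $Y$, Serre duality gives $\Ext^2(H,H') \cong \Hom(H',H)^\vee \ne 0$. Both sheaves have rank zero, so Riemann--Roch gives
\[
-c_1(H)^2 = \chi(H,H') > 0.
\]
Thus the support of $H$ contains an irreducible curve $\Gamma$ with $\Gamma^2 < 0$. As $\Gamma$ is disjoint from $Y$, we have $K_X \cdot \Gamma = 0$. By adjunction $\Gamma$ is a $(-2)$-curve, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:amplitude}
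The functor $\gamma\gamma^*$ has right t-amplitude $\le 1$.
\end{proposition}

\begin{proof}
Let $y \in Y$. By Lemma~\ref{lem:onY} and Nakayama's lemma, the sheaves $\cH^m(B_y)$ with $m > e$ are supported away from $Y$. Lemma~\ref{lem:rigid} then gives $B_y \in \Db(X)^{\le e}$.

We pass to other points by duality. The antiautoequivalence $\mathbb{D} = \mathrm{R}\mathcal{H}om(-,\cO_X)[2]$ fixes each $\cO_x$. So the admissible subcategory $\mathbb{D}\cC$ has the same invariant $e$ as $\cC$. Let $B'_x$ be the objects~\eqref{eq:point} attached to $\mathbb{D}\cC$. For $x \in X$ and $y \in Y$ we have
\begin{align*}
\RHom(B_x,\cO_y) &\cong \RHom_{\Db(X)/\cC}(\cO_x,\cO_y) \\
&\cong \RHom_{\Db(X)/\mathbb{D}\cC}(\cO_y,\cO_x) \cong \RHom(B'_y,\cO_x).
\end{align*}
By the first paragraph applied to $\mathbb{D}\cC$, the last term lies in degrees $\ge -e$. So for $m > e$ the sheaf $\cH^m(B_x)$ vanishes at every $y \in Y$. By Lemma~\ref{lem:rigid}, $B_x \in \Db(X)^{\le e}$ for all $x \in X$.

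By \cite[Theorem~7.1]{Kuz}, there is $P \in \Db(X \times X)$ with $\beta\beta^!(A) \cong p_{2*}(P \otimes p_1^*A)$. The restriction of $P$ to $\{x\} \times X$ is $B_x$, so $P \in \Db(X \times X)^{\le e}$. Moreover, $P$ is supported on $Z \times X$, where $Z = \{ x \mid B_x \ne 0 \}$ is closed. If $e = 1$ then $Z \ne X$, so in both cases $\dim Z \le 2 - e$. Hence $\beta\beta^!$ has right t-amplitude $\le e + \dim Z \le 2$. The triangle $\beta\beta^!A \to A \to \gamma\gamma^*A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:surfaces}}]
By Proposition~\ref{prop:amplitude} and Theorem~\ref{thm:criteria}\ref{it:retract} with $G = \gamma^*$, the inclusion $\gamma$ has defect $\le 1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Exceptional sequences}
Sequences with vanishing $\Ext^2$ were studied by Hille and Perling \cite{HP}, whose results are used in \cite[Lemma~4.14]{KLP} under a stronger vanishing assumption than ours. Here a direct argument suffices.

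\begin{proof}[Proof of Theorem~\textup{\ref{thm:exceptional}}]
Let $G$ be the projection onto $\cC$ in the given decomposition. By Theorems~\ref{thm:main} and~\ref{thm:criteria}\ref{it:retract}, it is enough to show that $G(\cD^{\le -1}) \subset \cD^{\le 0}$. The subcategory
\[
\cS = \{\, D \in \cD^{\le 0} \mid \RHom(F_j,D) \in \Db(\kk)^{\le 1} \text{ for all } j \,\}
\]
is closed under $[1]$ and extensions. By assumption it contains $\cD^{\le -1}$ and all the $F_j$. For $D \in \cS$, the left mutation $\cone(\RHom(F_j,D) \otimes F_j \to D)$ is an iterated extension of $D$ and objects $F_j[k]$ with $k \ge 0$, so it lies in $\cS$.

Let $D \in \cD^{\le -1}$, and let $D'$ be obtained from $D$ by left mutation through $F_l, \dots, F_1$ in turn. Then $D' \in \cS \subset \cD^{\le 0}$. There is a distinguished triangle $G(D) \to D' \to \Psi(D)$, where $\Psi$ is the projection of $\cD$ onto its first component $\langle E_1, \dots, E_m \rangle$. The t-structure $\tau$ restricts to this component by \cite[Corollary~3.9]{KLP}. So $\Psi(D) \in \cD^{\le -1}$ by Lemma~\ref{lem:restrict}, and therefore $G(D) \in \cD^{\le 0}$.
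\end{proof}

\subsection{Other categories}
\label{ss:other}

The first statement below is classical for DG algebras with cohomology in degrees $\le 0$.

\begin{corollary}
Let $A$ be a smooth proper DG algebra over $\kk$ with $\mathrm{H}^p(A) = 0$ for $p \ge 2$. Then the modules $M$ with $\mathrm{H}^p(M) = 0$ for $p > 0$ form the connective part of a bounded t-structure on $\Dperf(A)$.
\end{corollary}

\begin{proof}
Let $\gamma \colon \Dperf(A) \to \Db(\kk)$ be the forgetful functor. Its left adjoint is $- \otimes_\kk A$, so $\gamma\gamma^*$ has right t-amplitude $\le 1$. By smoothness, the diagonal bimodule is a summand of an iterated extension of $n$ shifts of $A \otimes_\kk A$, for some $n$. So every perfect module $M$ is a summand of an iterated extension of $n$ shifts of $M \otimes_\kk A$, and Theorem~\ref{thm:criteria}\ref{it:monad} applies. The right adjoint of $\gamma$ sends $\kk$ to $A^\vee$. This is the image of $A$ under the Serre functor, so it thickly generates $\Dperf(A)$. We conclude by Theorem~\ref{thm:main}.
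\end{proof}

\begin{corollary}
Let $X$ be a noetherian $\kk$-scheme. Let $\{S_\alpha\}$ be any set of coherent sheaves with $\Hom(S_\alpha,S_\alpha) = \kk$ and $\Hom(S_\alpha,S_{\alpha'}) = 0$ for $\alpha \ne \alpha'$. Then the quotient of $\Db(X)$ by the triangulated subcategory generated by the $S_\alpha$ has a bounded t-structure.
\end{corollary}

\begin{proof}
By \cite[Proposition~3.10]{KLP}, applied to finite subsets of $\{S_\alpha\}$, the standard t-structure restricts to this subcategory. Now apply Theorem~\ref{thm:quotient}.
\end{proof}

For example, this applies to the quotient of the derived category of a K3 surface by a spherical sheaf, which generates a subcategory that is not admissible.

\end{document}
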